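# A Computer-Free Lower Bound of $14\pi/25$ for the Grothendieck Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the real Grothendieck constant satisfies
$$K_G\ \ge\ \frac{14\pi}{25}=1.7592\ldots$$
This improves the bound $6\pi/11=1.7135\ldots$ of Saha et al. **It falls short of the current record $K_G\ge1.773$**, due to Heilman, Jones and Malavolta. Both of those proofs rely on large computer certificates, while ours can be checked with a table of the normal distribution. The main step is a stronger affine inequality between the first two coefficients of a Krivine scheme.

## 1 Introduction

The Grothendieck constant $K_G$ is the least $K$ such that every real matrix $(a_{ij})$ and all unit vectors $u_i,v_j$ in a real Hilbert space satisfy
$$\sum_{i,j}a_{ij}\langle u_i,v_j\rangle\le K\max_{\varepsilon_i,\delta_j\in\{\pm1\}}\sum_{i,j}a_{ij}\varepsilon_i\delta_j. \tag{1}$$
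Grothendieck [Gro53] proved that it is finite. Its value is unknown.

On the lower side, Davie [Dav84] and Reeds [Ree91] proved $K_G\ge1.6769\ldots$, and this was raised by $10^{-26}$ in [Hei26] and by $10^{-12}$ in [JM26]. Saha et al. [SLX+26] then reached $6\pi/11$ using interval arithmetic. Their companion paper [LSX+26] reports machine-tested values up to $51\pi/92=1.7415\ldots$ without stating them as theorems. The record, $1.773$, is due to Heilman, Jones and Malavolta [HJM26], whose certificates involve thousands of numerical inequalities.

On the upper side, Krivine's bound $1.7822\ldots$ [Kri77] was shown not to be sharp in [BMMN13]. It was lowered to $1.7819$ in [SLX+26], to $1.7799$ in [HJM26], and to $1.77987164$ by Peng [Pen26]. Peng certified a construction of Ren, for which Ren reports the value $1.77975\ldots$

**This work.** We prove the following.

1. **Lower bound.** We show $K_G\ge14\pi/25$. This strengthens the lower bound of [SLX+26], but it does not narrow the best known interval for $K_G$. To our knowledge it is the best lower bound whose proof needs no computer.

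2. **Affine coefficient inequality.** The correlation function $H(t)=b_1t+b_3t^3+\cdots$ of every Krivine scheme satisfies
$$b_3\ \ge\ \frac{14}{9}\,b_1-\frac{25}{18}.$$
Like the inequality $b_3\ge2b_1-11/6$ of [SLX+26], this is tight for hyperplane rounding. The slope drops from $2$ to $14/9$, and no slope below $3/2$ is possible (Remark 7.1).

**Relation to earlier work.** The affine formulation, the agreement–disagreement substitution and the use of one-dimensional fibers are taken from [SLX+26]. Passing from a combination of Hermite projections to a bound on $K_G$ is the method of Davie and Reeds; see [HJM26, Section 2] for the general theory. Random restriction is a standard tool [OD14]. We add the estimates of Sections 4 and 5.

It is asserted in [HJM26, Section 3] that the largest Hermite weight of a sign function on a single positive level is $2/\pi$. We do not use that assertion, since we need a joint bound on two levels.

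## 2 Technical Overview

**Agreement and disagreement.** Let $P_m$ be the projection onto Hermite degree $m$, and let $c=9/14$. We must bound $\langle P_1f,P_1g\rangle-c\langle P_3f,P_3g\rangle$ for $|f|,|g|\le1$. Write $f=h+k$ and $g=h-k$. The proof splits according to the size of $a=\|P_1h\|$.

**Small agreement.** When $a$ is near zero, Parseval's identity only gives the bound $c$, which is too large. We freeze part of the Gaussian input. This moves most of the degree-three weight to degrees at most two, where we prove a sharp inequality.

**Large agreement.** Let $S$ be the direction of $P_1h$. We bound the contribution of $k$ by $\mathbb E[D(|S|)\,|k|]$ for an explicit weight $D$. Here we keep the negative term $-\|P_1k\|^2$, which [SLX+26] discards. The region $|S|>3/2$ is handled by Cauchy–Schwarz. On $|S|\le3/2$ we obtain a pointwise nonnegative kernel, so no search over fibers is needed.

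**The final inequality.** The ratio $D(s)/s$ is convex in $s^2$ on the central region. A few of its values therefore control it everywhere, and what remains is a quadratic inequality in $a$.

## 3 Preliminaries on Gaussian Hermite Expansions

Inner products and norms are taken with respect to standard Gaussian measure. We write $\varphi$ and $\Phi$ for the normal density and distribution function. The orthonormal Hermite polynomials are
$$\psi_0=1,\qquad\psi_1=s,\qquad\psi_2=\frac{s^2-1}{\sqrt2},\qquad\psi_3=\frac{s^3-3s}{\sqrt6},\quad\ldots$$
and $\psi_\beta$ denotes their product indexed by a multi-index $\beta$. Throughout,
$$\nu=\sqrt{2/\pi},\qquad c=\frac9{14},\qquad \tau=\frac{25}{28}\nu^2=0.568410\ldots$$
A standard Gaussian $S$ has $\mathbb E|S|=\nu$ and $\mathbb E|S|^3=2\nu$.

If $X,X'$ are standard Gaussian vectors with coordinatewise correlation $t$, Mehler's formula gives
$$H_{f,g}(t):=\frac\pi2\,\mathbb E[f(X)g(X')]=\sum_m b_mt^m,\qquad b_m=\frac\pi2\langle P_mf,P_mg\rangle .$$
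The affine inequality from the introduction is thus a consequence of the following statement.

**Theorem 3.1.** For every $n$ and all measurable $f,g:\mathbb R^n\to[-1,1]$,
$$B(f,g):=\langle P_1f,P_1g\rangle-c\,\langle P_3f,P_3g\rangle\le\tau .$$

Put $h=(f+g)/2$ and $k=(f-g)/2$. Then $|h|+|k|\le1$ and
$$B(f,g)=\|P_1h\|^2-c\|P_3h\|^2+\Lambda(k),\qquad \Lambda(k):=c\|P_3k\|^2-\|P_1k\|^2. \tag{2}$$

## 4 A Joint Bound on Levels One and Three

### 4.1 Degrees at most two

**Lemma 4.1.** Let $u:\mathbb R\to[-1,1]$ be measurable and let $u_j=\langle u,\psi_j\rangle$. Then
$$\mathcal Q(u):=u_0^2+\nu^{-2}u_1^2+u_2^2\le1 .$$

*Proof.* **Reduction to intervals.** Let $p=u_0+\nu^{-2}u_1\psi_1+u_2\psi_2$. By Cauchy–Schwarz for the form $\mathcal Q$,
$$\mathcal Q(u)=\langle u,p\rangle\le\langle\operatorname{sgn}p,p\rangle\le\sqrt{\mathcal Q(\operatorname{sgn}p)\,\mathcal Q(u)} .$$
Since $p$ has degree at most two, it suffices to treat $u=2\cdot\mathbf 1_I-1$ for an interval $I$. By continuity we may assume that $I=[r_1,r_2]$ is bounded.

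Define
$$v(r)=e^{-r^2/2}\bigl(1,\ r/\sqrt\pi\bigr),\qquad V(r)=4\Phi(r)\Phi(-r).$$
Direct integration gives $(u_1/\nu,u_2)=v(r_1)-v(r_2)$ and $1-u_0^2=V(r_1)+V(r_2)-8\Phi(r_1)\Phi(-r_2)$. We must therefore prove
$$|v(r_1)-v(r_2)|^2\le V(r_1)+V(r_2)-8\Phi(r_1)\Phi(-r_2). \tag{3}$$

**Two auxiliary functions.** Set
$$\epsilon(r)=e^{r^2}V(r)-1-\frac{r^2}\pi,\qquad R(r)=2e^{r^2/2}\Phi(-r)=\mathbb E\,e^{-r|S|}.$$
The function $R$ is convex and decreasing, with $R(0)=1$. We use the classical identity
$$V(r)=\frac4\pi\int_0^1\frac{e^{-r^2(1+z^2)/2}}{1+z^2}\,dz,$$
whose two sides agree at $0$ and have the same derivative. It shows that $e^{r^2}V(r)=\mathbb E\,e^{r^2\theta}$ for a random variable $\theta\ge0$ of mean $1-2/\pi$. Hence $\epsilon$ is a power series in $r^2$ with nonnegative coefficients, and
$$\epsilon(r)\ge\Bigl(1-\frac3\pi\Bigr)r^2+\frac12\Bigl(1-\frac2\pi\Bigr)^2r^4\ge0.045\,r^2+0.066\,r^4. \tag{4}$$

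We have $V(r)-|v(r)|^2=e^{-r^2}\epsilon(r)$. After expanding the square in (3) and applying the AM–GM inequality, it suffices to show
$$R(-r_1)R(r_2)\le1+\frac{r_1r_2}\pi+\sqrt{\epsilon(r_1)\epsilon(r_2)}. \tag{5}$$

**Endpoints of the same sign.** By reflection, assume $0\le r_1\le r_2$. There is equality in (5) when $r_2=r_1$. As $r_2$ grows, the left side decreases and the right side does not, so (5) holds.

**Endpoints of opposite signs.** Let $z=\sqrt{|r_1r_2|}$. The left side of (5) is at most $R(z)$. By (4) and Cauchy–Schwarz, the right side is at least $1-0.274z^2+0.066z^4$. Since $R(1/2)<0.7$, convexity and monotonicity give
$$1-R(z)\ge\min\{0.6z,\ 0.3\}\ge0.274z^2-0.066z^4 .$$
The last inequality is clear for $z\le1/2$. For larger $z$ it holds because the quartic never exceeds $0.285$. ∎

**Lemma 4.2.** Every measurable $u:\mathbb R^n\to[-1,1]$ satisfies
$$\nu^2\|P_0u\|^2+\|P_1u\|^2+\nu^2\|P_2u\|^2\le\nu^2 .$$

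*Proof.* Choose coordinates $(S,T)\in\mathbb R\times\mathbb R^{n-1}$ in which $P_1u$ is a multiple of $S$. Let $u_j(T)=\mathbb E_S[u(S,T)\psi_j(S)]$. Then
$$\|P_0u\|^2=(\mathbb Eu_0)^2,\qquad\|P_1u\|^2=(\mathbb Eu_1)^2,\qquad\|P_2u\|^2=\|P_2u_0\|^2+\|P_1u_1\|^2+(\mathbb Eu_2)^2 .$$
By Bessel's inequality and $\nu^2\le1$, the left side of the lemma is at most $\mathbb E_T[\nu^2u_0^2+u_1^2+\nu^2u_2^2]$. Now apply Lemma 4.1 for each $T$. ∎

### 4.2 Random restriction

**Proposition 4.3.** Every measurable $f:\mathbb R^n\to[-1,1]$ satisfies
$$m_1\|P_1f\|^2+m_3\|P_3f\|^2\le\nu^2,$$
where $m_1=0.3+0.7\nu^2=0.745633\ldots$ and $m_3=0.441+0.532\nu^2=0.779681\ldots$

*Proof.* Let $t=0.7$, let $Y$ be a standard Gaussian vector, and put $u_Y(z)=f(\sqrt t\,Y+\sqrt{1-t}\,z)$. Evaluating $u_Y$ at two $\rho$-correlated Gaussians evaluates $f$ at two Gaussians with correlation $t+(1-t)\rho$. Mehler's formula therefore gives
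$$\sum_j\rho^j\,\mathbb E_Y\|P_ju_Y\|^2=\sum_m\bigl(t+(1-t)\rho\bigr)^m\|P_mf\|^2 .$$
Comparing coefficients of $\rho^j$,
$$\mathbb E_Y\|P_ju_Y\|^2=\sum_{m\ge j}\binom mjt^{m-j}(1-t)^j\|P_mf\|^2 .$$
Average Lemma 4.2 over $Y$ and keep only $m=1$ and $m=3$. Their coefficients are $\nu^2t+(1-t)=m_1$ and $\nu^2t^3+3t^2(1-t)+3\nu^2t(1-t)^2=m_3$. ∎

## 5 A Weighted Support Inequality

We use three choices of parameters.

| choice | $\lambda$ | $\mu$ | $\delta$ |
|---|---|---|---|
| I | $0.86$ | $0.68$ | $0.40$ |
| II | $1.16$ | $0.67$ | $0.23$ |
| III | $1.30$ | $2/3$ | $0.13$ |

Let $w(s)=2\Phi(s)-1$. For each choice, define
$$D(s)=\begin{cases}2\mu\,w(s)+1.02\,(s^2-\delta)\bigl((1-\delta)w(s)-2s\varphi(s)\bigr),&0\le s\le3/2,\\[2pt] \lambda s,&s>3/2.\end{cases}$$

**Proposition 5.1.** For each choice, every coordinate $S$ of $\mathbb R^n$, and every measurable $k:\mathbb R^n\to[-1,1]$,
$$\Lambda(k)\le\mathbb E\bigl[D(|S|)\,|k|\bigr].$$

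### 5.1 Reduction to one Gaussian coordinate

Let $N=[-3/2,3/2]$ and
$$Q(s,s')=\mu+0.8\,ss'+0.51(s^2-\delta)(s'^2-\delta)+0.19(s^3-1.4s)(s'^3-1.4s').$$
For a function $u$ of one variable, define the nonnegative quadratic form
$$\begin{aligned}F(u)={}&\mu\langle u,\mathbf 1_N\rangle^2+0.8\langle u,s\mathbf 1_N\rangle^2+0.51\langle u,(s^2-\delta)\mathbf 1_N\rangle^2\\&+0.19\langle u,(s^3-1.4s)\mathbf 1_N\rangle^2+\lambda\,\mathbb E\bigl[|S|\,u(S)^2\,\mathbf 1_{N^c}(S)\bigr].\end{aligned}$$
Its first four terms form the Gaussian integral of $Q(s,s')u(s)u(s')$ over $N\times N$.

**Lemma 5.2.** $\Lambda(k)\le\mathbb E_TF\bigl(k(\cdot,T)\bigr)$, where $T$ denotes the coordinates other than $S$.

*Proof.* Expand $k(s,T)=\sum_\beta u_\beta(s)\psi_\beta(T)$. Then $\Lambda(k)=\sum_{|\beta|\le3}F_{|\beta|}(u_\beta)$, where
$$\begin{aligned}F_3(u)&=c\langle u,1\rangle^2,&F_1(u)&=\tfrac c2\langle u,s^2-1\rangle^2-\langle u,1\rangle^2,\\ F_2(u)&=c\langle u,s\rangle^2,&F_0(u)&=\tfrac c6\langle u,s^3-3s\rangle^2-\langle u,s\rangle^2 .\end{aligned}$$
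Parseval's identity gives $\sum_\beta F(u_\beta)=\mathbb E_TF(k(\cdot,T))$. Since $F\ge0$, it suffices to prove $F_m\le F$ for $m=0,1,2,3$.

Let $M_j=\mathbb E[|S|^j\mathbf 1_{N^c}(S)]$. Use the decompositions
$$\begin{aligned}1&=\mathbf 1_N+\mathbf 1_{N^c},\\ s&=s\mathbf 1_N+s\mathbf 1_{N^c},\\ s^2-1&=(s^2-\delta)\mathbf 1_N-(0.65-\delta)\mathbf 1_N-0.35+(s^2-0.65)\mathbf 1_{N^c},\\ s^3-3s&=(s^3-1.4s)\mathbf 1_N-0.8\,s\mathbf 1_N-0.8\,s+(s^3-2.2s)\mathbf 1_{N^c}.\end{aligned}$$
Pair each line with $u$ and apply Cauchy–Schwarz, using the weight $\lambda|s|$ on $N^c$. This gives
$$\begin{aligned}\langle u,1\rangle^2&\le A_3F(u),&\langle u,s^2-1\rangle^2&\le A_1\bigl(F(u)+\langle u,1\rangle^2\bigr),\\ \langle u,s\rangle^2&\le A_2F(u),&\langle u,s^3-3s\rangle^2&\le A_0\bigl(F(u)+\langle u,s\rangle^2\bigr),\end{aligned}$$
where
$$\begin{aligned}A_3&=\frac1\mu+\frac{M_{-1}}\lambda,\qquad A_2=\frac1{0.8}+\frac{M_1}\lambda,\\ A_1&=\frac1{0.51}+\frac{(0.65-\delta)^2}\mu+0.35^2+\frac{M_3-1.3M_1+0.4225M_{-1}}\lambda,\\ A_0&=\frac1{0.19}+0.8+0.64+\frac{M_5-4.4M_3+4.84M_1}\lambda .\end{aligned}$$
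Appendix A shows that $A_3,A_2\le1/c$, $A_1\le2/c$ and $A_0\le6/c$ for all three choices. The four required inequalities follow. ∎

### 5.2 Positivity of the kernel

**Lemma 5.3.** If $\mu\ge2/3$ and $0\le\delta\le0.4$, then $Q\ge0$ on $N\times N$.

*Proof.* For $s,s'\in[0,3/2]$ we have $Q(s,\pm s')=Q_e\pm Q_o$, where
$$Q_e=\mu+0.51(s^2-\delta)(s'^2-\delta),\qquad Q_o=ss'\bigl(0.8+0.19(s^2-1.4)(s'^2-1.4)\bigr).$$
Here $Q_o\ge0$, because $(s^2-1.4)(s'^2-1.4)\ge-1.19$. It remains to prove $Q_e\ge Q_o$. For a fixed product $ss'$, the difference is affine in $s^2+s'^2$. So only the diagonal $s=s'$ and the edge $s=3/2$ need to be checked.

On the diagonal, put $y=s^2\in[0,9/4]$. If $y\le0.4$, then $Q_o<0.47<Q_e$. If $y\ge0.4$, then $(y-\delta)^2\ge(y-0.4)^2$, so
$$Q_e-Q_o\ge0.748-1.5804y+1.042y^2-0.19y^3 .$$
The only critical point of this cubic in $[0,9/4]$ is its minimum, at $y=1.073\ldots$, where its value exceeds $0.017$.

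On the edge, $Q_e$ decreases in $\delta$. Hence
$$Q_e-Q_o\ge0.289-0.86085s'+0.9435s'^2-0.24225s'^3 .$$
The only critical point of this cubic in $[0,3/2]$ is its minimum, at $s'=0.590\ldots$, where its value exceeds $0.059$. ∎

*Proof of Proposition 5.1.* Let $|u|\le1$, and let $\gamma$ be Gaussian measure on $\mathbb R$. By symmetry and Lemma 5.3,
$$\iint_{N\times N}Q(s,s')u(s)u(s')\,d\gamma\,d\gamma\le\int_N|u(s)|\Bigl(2\int_{|s'|\le|s|}Q(s,s')\,d\gamma(s')\Bigr)d\gamma(s).$$
The odd terms of $Q$ vanish in the inner integral. Also $\int_{-r}^rs^2\,d\gamma=w(r)-2r\varphi(r)$, so the bracket equals $D(|s|)$. On $N^c$ we use $u^2\le|u|$. Thus $F(u)\le\mathbb E[D(|S|)\,|u(S)|]$, and Lemma 5.2 finishes the proof. ∎

Taking $u=1$ in the same calculation gives an identity that we will need:
$$\mathbb E\bigl[D(|S|)\mathbf 1_N\bigr]=\mu\,w(\tfrac32)^2+0.51\bigl((1-\delta)w(\tfrac32)-3\varphi(\tfrac32)\bigr)^2. \tag{6}$$

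### 5.3 Convexity of the weight

**Lemma 5.4.** The function $G(y)=D(\sqrt y)/\sqrt y$ is convex on $[0,9/4]$, and $G(0)=2\nu(\mu+0.51\delta^2)$.

*Proof.* Let $\omega_j(y)=\int_0^1z^je^{-yz^2/2}\,dz$. Then
$$G=2\nu\bigl(\mu\,\omega_0+0.51\,\zeta\bigr),\qquad\zeta=(y-\delta)\bigl((1-\delta)\omega_0-e^{-y/2}\bigr).$$
This gives the value at $0$. The function $\omega_0$ is convex. From $\omega_j'=-\omega_{j+2}/2$, $\ y\omega_4=3\omega_2-e^{-y/2}$ and $\omega_4\le\omega_2$, we get
$$4\zeta''=(3+2\delta-y)e^{-y/2}-(1-\delta)(\omega_2+\delta\omega_4)\ge\tfrac34e^{-y/2}-\omega_2 .$$
The right side is positive, since convexity of the exponential gives
$$e^{y/2}\omega_2\le\int_0^1z^2\bigl((1-z^2)e^{9/8}+z^2\bigr)dz=\tfrac2{15}e^{9/8}+\tfrac15<0.62 .\qquad∎$$

## 6 Proof of the Affine Coefficient Inequality

We now prove Theorem 3.1. Rotate coordinates so that $P_1h=aS$ with $a\ge0$. Then $a=\mathbb E[hS]\le\nu$.

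### 6.1 The agreement terms

**Lemma 6.1.** Fix one of the three choices and let $d_1,d_3\ge0$. Put
$$C=\mathbb E\bigl(D(|S|)-d_1|S|-d_3|S|^3\bigr)_+ .$$
Then
$$B(f,g)\le a^2+d_1(\nu-a)+d_3(2\nu-3a)+\tfrac73d_3^2+C .$$

*Proof.* Let $h_3=\langle h,\psi_3(S)\rangle$. Then $\|P_3h\|^2\ge h_3^2$ and $\mathbb E[hS^3]=3a+\sqrt6\,h_3$. Proposition 5.1 and the inequality $|k|\le1-h\operatorname{sgn}S$ give
$$\Lambda(k)\le C+d_1(\nu-a)+d_3\bigl(2\nu-3a-\sqrt6\,h_3\bigr).$$
Substitute this into (2), and use $-\sqrt6\,d_3h_3-ch_3^2\le\frac{3}{2c}d_3^2=\frac73d_3^2$. ∎

### 6.2 The final inequality

There are four ranges of $a$. The values of $G$ used below are listed in Appendix A. Recall that $\tau>0.5684$.

**Low range: $0\le a\le1/3$.** Average Proposition 4.3 over $f$ and $g$. The parallelogram law gives $m_1a^2+m_3\|P_3k\|^2\le\nu^2$. By (2),
$$B\le a^2+\frac c{m_3}(\nu^2-m_1a^2)\le0.5250+0.3853\,a^2<0.5679 .$$

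**Lower middle range: $1/3\le a\le0.535$.** Use choice I with $d_1=0.86$ and $d_3=0$.

Of the three values $G(1.21)$, $G(1.3225)$, $G(1.44)$, the middle one is the smallest. Both secants through it have slope less than $0.02$ in absolute value. By convexity, the minimum of $G$ lies in $[1.21,1.44]$ and is at least $0.8673-0.02\cdot0.1175>0.86$.

Hence $D(s)-0.86s$ is nonnegative on $[0,3/2]$, and it vanishes for $s>3/2$. By (6),
$$C=0.51921\ldots-0.86(\nu-M_1)<0.0559 .$$
Lemma 6.1 gives
$$B\le(a-0.43)^2+0.5572<0.5683 .$$

**Upper middle range: $0.535\le a\le0.688$.** Use choice II with $d_1=1.01$ and $d_3=0.07$.

The convex function $G(y)-d_1-d_3y$ is less than $0.1023$ at $y=0$. It is negative at $y=1/4$ and at $y=9/4$. Moreover $\lambda\le d_1+\frac94d_3$. So only $|S|\le1/2$ contributes to $C$, and
$$C\le0.1023\,\nu\int_0^{1/2}s(1-4s^2)\,ds<0.0052 .$$
Lemma 6.1 gives
$$B\le(a-0.61)^2+0.5622<0.5683 .$$

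**High range: $0.688\le a\le\nu$.** Use choice III with
$$d_1=1.078,\qquad d_3=\tfrac3{14}(3a-2\nu)\ge0.1 .$$
We have $G(0)<d_1$. Both $G(9/4)$ and $\lambda$ are less than $1.303\le d_1+\frac94d_3$. Convexity therefore gives $C=0$.

Write $b=\nu-a\in[0,0.11]$. Lemma 6.1 becomes
$$B\le a^2+d_1b-\tfrac3{28}(3a-2\nu)^2=\tau-b\Bigl(\tfrac{19}{14}\nu-1.078-\tfrac b{28}\Bigr).$$
The bracket is positive, because $\frac{19}{14}\nu>1.0828$ and $b/28<0.004$. Hence $B\le\tau$.

The four ranges cover $[0,\nu]$, so Theorem 3.1 is proved. ∎

## 7 The Lower Bound

**Theorem 7.0 (Main theorem).** $K_G\ge14\pi/25$.

*Proof.* Let $A=P_1-cP_3$ act coordinatewise on vector-valued functions on $\mathbb R^n$, and let $U(x)=x/|x|$. By symmetry,
$$\rho_n:=\|P_1U\|^2=\frac{(\mathbb E|X|)^2}{n}\longrightarrow1 .$$
Since $\|U\|=1$, we have $\langle U,AU\rangle\ge\rho_n-c(1-\rho_n)$.

Approximate $U$ in $L^2$ by $\widetilde U=\sum_ju_j\mathbf 1_{E_j}$, where $(E_j)$ is a finite measurable partition and the $u_j$ are unit vectors. Set $a_{ij}=\langle\mathbf 1_{E_i},A\mathbf 1_{E_j}\rangle$. For this matrix, the left side of (1) with $v_j=u_j$ equals $\langle\widetilde U,A\widetilde U\rangle$. The maximum on the right side is at most $\tau$, by Theorem 3.1.

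Since $A$ is bounded, we conclude that $\rho_n-c(1-\rho_n)\le K_G\,\tau$. Letting $n\to\infty$ gives $K_G\ge1/\tau=14\pi/25$. ∎

**Remark 7.1 (Limits of the method).** It is proved in [SLX+26, Section 3] that the correlation function of a limiting Krivine scheme is a locally uniform limit, on the unit disk, of correlation functions of ordinary schemes. This applies to $\arcsin(\rho t-(1-\rho)t^3)$ for $0\le\rho\le1$, whose coefficients are
$$(b_1,b_3)=\bigl(\rho,\ \rho^3/6+\rho-1\bigr).$$
Letting $\rho\uparrow1$ shows that an inequality $b_3\ge\frac16+\sigma(b_1-1)$ requires $\sigma\ge3/2$. Such inequalities can therefore prove at most $K_G\ge9\pi/16=1.7671\ldots$ In particular, sharpening our slope $14/9$ cannot reach the record of [HJM26].

## Appendix A. Numerical Details

The arithmetic was carried out without software. Besides $\nu=0.7978846$, it uses these standard values.

| $s$ | $0.5$ | $1.1$ | $1.15$ | $1.2$ | $1.5$ |
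|---|---|---|---|---|---|
| $\Phi(s)$ | $0.6914625$ | $0.8643339$ | $0.8749281$ | $0.8849303$ | $0.9331928$ |
| $\varphi(s)$ | $0.3520653$ | $0.2178522$ | $0.2059363$ | $0.1941861$ | $0.1295176$ |

**Tail moments.** Integration by parts gives, to six decimals,
$$M_1=2\varphi(\tfrac32)=0.259035,\qquad M_3=\tfrac{17}4M_1=1.100900,\qquad M_5=\tfrac{353}{16}M_1=5.714964 .$$
Also $M_{-1}=\frac\nu2E_1(\frac98)=0.071252$. Here the exponential integral $E_1(\frac98)=0.178603$ is obtained from the alternating series
$$E_1(x)=-\gamma_{\mathrm{Euler}}-\log x+\sum_{j\ge1}\frac{(-1)^{j+1}x^j}{j\cdot j!}.$$
Consequently,
$$M_3-1.3M_1+0.4225M_{-1}<0.79427,\qquad M_5-4.4M_3+4.84M_1<2.1248 .$$

**Upper bounds for the constants of Lemma 5.2.**

| | I | II | III | required bound |
|---|---|---|---|---|
| $A_3$ | $1.5535$ | $1.5540$ | $1.5549$ | $14/9=1.5555\ldots$ |
| $A_2$ | $1.552$ | $1.552$ | $1.552$ | $14/9=1.5555\ldots$ |
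| $A_1$ | $3.099$ | $3.032$ | $3.100$ | $28/9=3.111\ldots$ |
| $A_0$ | $9.174$ | $9.174$ | $9.174$ | $28/3=9.333\ldots$ |

**Values of $G$**, with error at most $10^{-5}$.

- Choice I: $G(1.21)=0.86930$, $\ G(1.3225)=0.86736$, $\ G(1.44)=0.86886$.
- Choice II: $G(0)=1.11222$, $\ G(1/4)=1.02390$, $\ G(9/4)=1.15661$.
- Choice III: $G(0)=1.07760$, $\ G(9/4)=1.29660$.

For choice I, the right side of (6) is $0.510424+0.008789$, and $0.86(\nu-M_1)=0.463410$, each with error at most $10^{-6}$.

## References

[BMMN13] M. Braverman, K. Makarychev, Y. Makarychev, A. Naor. The Grothendieck constant is strictly smaller than Krivine's bound. *Forum Math. Pi* 1 (2013), e4.

[Dav84] A. M. Davie. Lower bound for $K_G$. Unpublished note, 1984.

[Gro53] A. Grothendieck. Résumé de la théorie métrique des produits tensoriels topologiques. *Bol. Soc. Mat. São Paulo* 8 (1953), 1–79.

[Hei26] S. Heilman. A lower bound for Grothendieck's constant. arXiv:2603.22616.

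[HJM26] S. Heilman, C. Jones, G. Malavolta. Primal/dual method for the Grothendieck constant. arXiv:2610.10477.

[JM26] C. Jones, G. Malavolta. The Grothendieck constant is strictly larger than Davie–Reeds' bound. arXiv:2603.30039.

[Kri77] J.-L. Krivine. Sur la constante de Grothendieck. *C. R. Acad. Sci. Paris* 284 (1977), A445–A446.

[LSX+26] A. Li, R. Saha, A. Xue, S. Chaudhuri, A. Klivans, P. K. Kothari, R. Meka. Long-horizon AI research for Grothendieck constant: a case study in human–AI mathematical collaboration. arXiv:2608.11195.

[OD14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.

[Pen26] B. Peng. Certified Fourier rounding for the real Grothendieck inequality. arXiv:2610.24417.

[Ree91] J. A. Reeds. A new lower bound on the real Grothendieck constant. Unpublished manuscript, 1991.

[SLX+26] R. Saha, A. Li, A. Xue, S. Chaudhuri, A. Klivans, P. K. Kothari, R. Meka. New lower and upper bounds for the Grothendieck constant. arXiv:2608.11158.
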